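\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Full}[1]{\mathcal{P}(#1)^0}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\leq}{\leqslant}
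\renewcommand{\geq}{\geqslant}

\title[Intervals above power semirings]{Nonfinitely based intervals above power semirings of finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite semigroups whose full power semiring is strongly nonfinitely based. Call a finite semigroup selective if $exyzf\in\{exf,eyf,ezf\}$ whenever $e$ and $f$ are idempotents. If $S$ is not selective, then every variety lying above the full power semiring of $S$ and below a variety generated by a finite algebra, which need not be a semiring, has infinite axiomatic rank. If $S$ is selective, then its full power semiring belongs to a finitely based variety generated by a finite semiring. The first assertion covers varieties that omit the three-element semiring $S_7$. Its proof combines random deletions from a linear word, syntactic semirings, and Green's relations. As a consequence, the full power semiring of a finite monoid or of a finite inverse semigroup is finitely based precisely when the semigroup is selective.
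\end{abstract}
\maketitle

\section{Introduction}
An \emph{ai-semiring} is an algebra $(R,+,\cdot)$ in which $(R,+)$ is a semilattice, $(R,\cdot)$ is a semigroup, and both distributive laws hold. The nonempty subsets of a semigroup $S$ form an ai-semiring $\Pow(S)$ under union and elementwise multiplication. Admitting the empty set gives the \emph{full power semiring} $\Full{S}$. All algebras below have two binary operations and no constants, and $\Var(A)$ is the variety generated by $A$. A variety has \emph{infinite axiomatic rank} if it has no identity basis in a bounded number of variables. A finite ai-semiring $R$ is \emph{strongly nonfinitely based} if no finite ai-semiring $A$ with $R\in\Var(A)$ is finitely based.

Dolinka~\cite{d} asked which finite semigroups have finitely based power semirings. After work on nonabelian solvable groups~\cite{gv} and on inverse semigroups~\cite{dgv}, the group case was settled by Gao, Ren, Shao and Yue~\cite{grsy} for $\Pow(G)$, and by Shao and Gao~\cite{sg} for $\Full{G}$. The main theorem of~\cite{sg} says that every variety in the interval
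\begin{equation}\label{eq:old}
 \bigl[\Var(\Pow(H)),\ \Var(\Full{G_1},\ldots,\Full{G_t})\bigr]
\end{equation}
has infinite axiomatic rank, where $H,G_1,\ldots,G_t$ are finite groups and $|H|\geq3$.

Wang, Yin and Wang~\cite{wyw} and Yue and Shao~\cite{ys} then proved that the three-element semiring $S_7$ is strongly nonfinitely based. Since $S_7$ embeds into $\Pow(H)$, their results allow any finite ai-semiring as the upper generator in~\eqref{eq:old}. Two other conditions are known to force the strong nonfinite basis property: the presence of a nonabelian nilpotent subgroup~\cite{jrz}, and the minimality of all Zimin words~\cite{ryz}, which extends the approach of~\cite{d}. The finite basis problem for full power semirings of nilpotent semigroups is solved in~\cite{nil}.

Here we find exactly which finite semigroups can supply the lower endpoint through their full power semirings. We call a finite semigroup $S$ \emph{selective} if
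\begin{equation}\label{eq:selective}
 exyzf\in\{exf,\ eyf,\ ezf\}
\end{equation}
for all $x,y,z\in S$ and all idempotents $e,f\in S$. The minimal ideal of $S$ is denoted by $K(S)$.

\begin{theorem}\label{thm:interval}
Let $S$ be a finite semigroup that is not selective, and let $A$ be any finite algebra with two binary operations. Then every variety $\calV$ satisfying
\[
 \Var(\Full{S})\subseteq\calV\subseteq\Var(A)
\]
has infinite axiomatic rank. The lower endpoint can be replaced by $\Var(\Pow(S))$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item the monoid $eSe$ is not selective for some idempotent $e$;
\item $eaf\notin\{ef\}\cup K(S)$ for some $a\in S$ and some idempotents $e,f$.
\end{enumerate}
\end{theorem}

A group of order at least three falls under (a), so the theorem on~\eqref{eq:old} is a special case. The hypothesis that $S$ is not selective cannot be weakened. For $N\geq1$, let $\calW_N$ be the variety of ai-semirings defined by
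\begin{equation}\label{eq:envelope}
 y_1\cdots y_N\,x^3\,z_1\cdots z_N\approx y_1\cdots y_N\,x\,z_1\cdots z_N .
\end{equation}

\begin{theorem}\label{thm:converse}
Each variety $\calW_N$ is generated by a finite ai-semiring. If $S$ is a selective finite semigroup, then $\Full{S}\in\calW_{|S|}$.
\end{theorem}

\begin{corollary}\label{cor:strong}
The full power semiring of a finite semigroup $S$ is strongly nonfinitely based if and only if $S$ is not selective.
\end{corollary}

\begin{corollary}\label{cor:classification}
Let $S$ be a finite monoid or a finite inverse semigroup. Then $\Full{S}$ is finitely based if and only if $S$ is selective. For monoids, the same criterion holds for $\Pow(S)$.
\end{corollary}

For monoids, Corollary~\ref{cor:classification} follows quickly from the theorem on $S_7$ and from~\cite{rzw}. For general semigroups a new source of nonfinite basability is needed: Section~\ref{sec:examples} gives a four-element semigroup to which Theorem~\ref{thm:interval} applies, although its power semirings meet none of the three conditions recalled above.

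Two questions are not settled here. We do not decide whether Theorem~\ref{thm:interval} holds for $\Pow(S)$ when both (a) and (b) fail. Also, Dolinka's problem for full power semirings is reduced to selective semigroups, but is not solved for all of them.

As in~\cite{sg,wyw,ys}, we separate varieties by a sparse random family of words that reproduces every product in a finite semigroup. The words used in~\cite{wyw,ys} are short and have private letters. Ours are long and have nearly the same letters, but they have no long common factors. We show that an identity in few variables cannot use the letters they share.

Section~\ref{sec:prelim} contains the preliminaries and the reduction of arbitrary finite algebras to power semirings. Section~\ref{sec:criterion} proves the new criterion. Section~\ref{sec:structure} analyses selective semigroups, and Section~\ref{sec:envelope} treats $\calW_N$. The main theorems are proved in Section~\ref{sec:main}, and examples follow in Section~\ref{sec:examples}.

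\section{Preliminaries}\label{sec:prelim}
We regard an ai-semiring term as a finite nonempty sum of nonempty words, and write $c(\bu)$ for its set of variables. A word is \emph{linear} if no variable occurs twice in it. In an ai-semiring, $a\leq b$ means $a+b=b$. An \emph{inequality} $\bp\preceq\bu$, where $\bp$ is a word, stands for the identity $\bu\approx\bu+\bp$. Relative to the ai-semiring axioms, every identity is equivalent to finitely many inequalities.

\begin{lemma}\label{lem:linear}
Every inequality is equivalent to one with a linear left side. If $R$ is a finite ai-semiring and $k\geq1$, then all identities of $R$ in at most $k$ variables follow from finitely many inequalities of $R$ with linear left sides.
\end{lemma}
\begin{proof}
Replace each variable that occurs $j\geq2$ times in $\bp$ by a sum of $j$ new variables. On the left, keep only the summand in which the $i$th occurrence becomes the $i$th new variable. The resulting inequality follows from $\bp\preceq\bu$, and it returns to $\bp\preceq\bu$ when the new variables are identified. The second assertion now follows from Birkhoff's observation that the $k$-variable identities of a finite algebra have a finite basis; see~\cite[Lemma~2.3]{sg}.
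\end{proof}

We use Pol\'ak's syntactic semiring~\cite{p}. Let $Y$ be a finite alphabet and let $L\subseteq Y^+$. For finite nonempty sets $U,U'\subseteq Y^+$, put $U\sim U'$ if
\[
 \bs U\bt\subseteq L\iff\bs U'\bt\subseteq L\qquad(\bs,\bt\in Y^*).
\]
This is a congruence for union and concatenation, and the quotient $Q(L)$ is an ai-semiring. If all summands of $\bu$ lie in $L$ and $\bq\in Y^+\setminus L$, then $\bq\preceq\bu$ fails in $Q(L)$.

\begin{definition}
A finite ai-semiring $R$ has the \emph{interval property} if, for every finite algebra $A$, each variety $\calV$ with $\Var(R)\subseteq\calV\subseteq\Var(A)$ has infinite axiomatic rank.
\end{definition}

The property passes from $R$ to every finite ai-semiring whose variety contains $R$. The next lemma is the reason why $A$ need not satisfy any axioms.

\begin{lemma}\label{lem:upper}
For every finite algebra $A$ there is a finite semigroup $T$ with the following property. If, under each assignment into $T$, the word $\bq$ has the same value as one of the words $\bw_1,\ldots,\bw_m$, then all ai-semirings in $\Var(A)$ satisfy $\bq\preceq\bw_1+\cdots+\bw_m$. In particular, they belong to $\Var(\Pow(T))$.
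\end{lemma}
\begin{proof}
Let $T=A\times A^A$, with maps written on the right and $(a,\sigma)(b,\tau)=(a\tau,\sigma\tau)$. For either operation $*$ of $A$, put $\hat a=(a,\ x\mapsto x*a)$. The first coordinate of $\hat a_1\cdots\hat a_n$ is the left-normed product $(\cdots(a_1*a_2)\cdots)*a_n$. Hence, under each assignment into $A$, the left-normed product $\bq$ equals one of the left-normed products $\bw_i$. Also, every semigroup identity of $T$ holds in $A$ when read as an equality of left-normed sums.

Let $F$ be the free semigroup on $y_1,\ldots,y_m$ in the variety generated by $T$. It is finite. Choose a word $\bv$ containing all of $y_1,\ldots,y_m$ and representing an idempotent of $K(F)$. Choose $\omega\geq1$ so that all $\omega$th powers in $F$ are idempotent. Each $\bv y_i\bv$ lies in the maximal subgroup at $\bv$, so $T$ satisfies $(\bv y_i\bv)^\omega\approx\bv$. Thus the left-normed sums given by $(\bv y_0\bv)^\omega$ and $\bv$ agree in $A$ whenever $y_0$ has the same value as some $y_i$ with $i\geq1$.

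Substituting $\bq$ for $y_0$ and $\bw_i$ for $y_i$ therefore gives an identity of $A$. In an ai-semiring it says $\bq\preceq\bw_1+\cdots+\bw_m$. Finally, every inequality of $\Pow(T)$ satisfies the hypothesis of the lemma, as singleton assignments show.
\end{proof}

The semiring $S_7=\{1,a,\infty\}$ has multiplicative identity $1$, multiplicative zero $\infty$, and $a^2=\infty$. The sum of any two distinct elements is $\infty$. We need two known theorems on ai-semiring varieties.

\begin{theorem}[{\cite[Theorem~1.1]{ys}; see also~\cite{wyw}}]\label{thm:ys}
If $B$ is a finite ai-semiring, then every variety between $\Var(S_7)$ and $\Var(B)$ has infinite axiomatic rank.
\end{theorem}

\begin{theorem}[Ren, Zhao and Wang~\cite{rzw}]\label{thm:rzw}
Every variety of ai-semirings satisfying $x^3\approx x$ is finitely based and is generated by a finite ai-semiring.
\end{theorem}

\begin{corollary}\label{cor:s7}
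The semiring $S_7$ has the interval property.
\end{corollary}
\begin{proof}
Let $S_7\in\calV\subseteq\Var(A)$. By Lemma~\ref{lem:upper} and Theorem~\ref{thm:ys}, the variety of all ai-semirings in $\calV$ has infinite axiomatic rank. It is defined within $\calV$ by identities in three variables, so $\calV$ has infinite axiomatic rank as well.
\end{proof}

\begin{lemma}\label{lem:finds7}
Let $\epsilon,\alpha$ be elements of an ai-semiring $R$ with $\epsilon^2=\epsilon$ and $\epsilon\alpha=\alpha\epsilon=\alpha$. If $\epsilon\not\leq\alpha$ and $\alpha^n\not\leq\alpha$ for all $n\geq2$, then $S_7\in\Var(R)$.
\end{lemma}
\begin{proof}
Put $\alpha^0=\epsilon$. The subsemiring generated by $\epsilon$ and $\alpha$ consists of the finite sums $\sum_{n\in P}\alpha^n$. Such a sum equals $\alpha$ only if $P=\{1\}$. Multiplying by $\alpha$, we see that it equals $\epsilon$ only if $P=\{0\}$. Hence $\sum_{n\in P}\alpha^n\mapsto\sum_{n\in P}a^n$ is a well-defined homomorphism onto $S_7$.
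\end{proof}

\section{Sparse deletions and a criterion for the interval property}\label{sec:criterion}
Split the variables $x_1,\ldots,x_{t\ell}$ into consecutive \emph{blocks} $B_1,\ldots,B_t$ of size $\ell$, and put $\bq=x_1\cdots x_{t\ell}$. A \emph{deletion} is a word obtained from $\bq$ as follows: in every block, choose two variables $x_i,x_j$ with $i<j$ and erase $x_{i+1}\cdots x_j$. The first variable $z_s$ of $B_s$ is never erased.

\begin{lemma}[Sparse deletions]\label{lem:sparse}
Let $T$ be a finite semigroup and let $t\geq2$. For all sufficiently large $\ell$, there is a set $D$ of deletions such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item under each assignment into $T$, some member of $D$ has the same value as $\bq$;
\item if $\bw,\bw'\in D$ are distinct, then $c(\bw)\cap B_s=c(\bw')\cap B_s$ for at most one $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
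Put $h=|T|$ and let $\ell\geq2h$. Given an assignment, colour $x_i$ by the value of $x_1\cdots x_i$. If the two variables chosen in each block have equal colours, then the deletion has the same value as $\bq$. By convexity, each block contains at least
\[
 \frac{\ell}{2}\Bigl(\frac{\ell}{h}-1\Bigr)\geq\frac1{2h}\binom{\ell}{2}
\]
pairs of equal colour. So a uniformly random deletion has the value of $\bq$ with probability at least $(2h)^{-t}$.

Let $D$ consist of $M=\lceil\ell^{3/2}\rceil$ independent random deletions. The probabilities that (i) and (ii) fail are at most
\[
 h^{t\ell}\exp\bigl(-(2h)^{-t}M\bigr)\qquad\text{and}\qquad M^2t^2\binom{\ell}{2}^{-2},
\]
respectively. Both tend to zero as $\ell\to\infty$.
\end{proof}

\begin{definition}
Let $R$ be an ai-semiring.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $R$ is \emph{covering} if, whenever $R\models\bp\preceq\bu$, every variable of $\bp$ occurs in a summand $\bw$ of $\bu$ with $c(\bw)\subseteq c(\bp)$.
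\item $R$ \emph{detects adjacency} if the following holds. Whenever $R\models\bp\preceq\bu$ and all summands of $\bu$ are strictly increasing for one linear order on the variables, each factor of $\bp$ of length two is a factor of a summand of $\bu$.
\item $R$ \emph{has a cut} if it contains elements $e=e^2$, $f=f^2$ and $a=eaf$ with the following property. A word in $e,a,f$ that involves $a$ has value at most $a$ only if it has the form $e^iaf^j$ with $i,j\geq0$.
\end{enumerate}
\end{definition}

Properties (ii) and (iii) pass from a subsemiring to the whole semiring.

\begin{theorem}\label{thm:criterion}
Let $R$ be a finite covering ai-semiring. If $R$ detects adjacency or has a cut, then $R$ has the interval property.
\end{theorem}
\begin{proof}
Fix a finite algebra $A$ and $k\geq1$. It suffices to find an ai-semiring outside $\Var(A)$ that satisfies all identities of $R$ in at most $k$ variables. Let $\Sigma$ be the finite set of inequalities given by Lemma~\ref{lem:linear}, and choose $n$ so that each of them has at most $n-2$ variables. Take $T$ from Lemma~\ref{lem:upper}, put $t=3n+1$, and take $\bq$ and $D$ from Lemma~\ref{lem:sparse}.

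Let $\widehat D$ be the set of all words
\begin{equation}\label{eq:shape}
 z_1\bm_1z_2\bm_2\cdots z_t\bm_t,\qquad \bm_s\in(B_s\setminus\{z_s\})^*,
\end{equation}
that have the same content as some member of $D$. Then $D\subseteq\widehat D$ and $\bq\notin\widehat D$. Put $L=D$ if $R$ detects adjacency, and $L=\widehat D$ otherwise.

\smallskip
\noindent\emph{Claim. Let $\bp\preceq\bu$ be an inequality of $R$ in at most $n$ variables, and let $\theta$ substitute nonempty words for these variables. If $\theta(\bw)\in L$ for every summand $\bw$ of $\bu$, then $\theta(\bp)\in L$.}
\smallskip

Call $c(\theta(\bw))$ the \emph{type} of the summand $\bw$. Call a variable \emph{shared} if it occurs in summands of two different types. If $y$ is shared, then $\theta(y)$ is a common factor of two words of $\widehat D$ with different contents. These two words agree on every block strictly between the first and the last block met by $\theta(y)$. By Lemma~\ref{lem:sparse}(ii), $\theta(y)$ meets at most three blocks. Since $t>3n$, some block $B_s$ meets no $\theta(y)$ with $y$ shared.

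For each type $C$ and each $x\in B_s$, introduce a new variable $x^C$, which we call $x$ with the \emph{mark} $C$. For shared $y$, put $\tilde\theta(y)=\theta(y)$. Any other variable $y$ of $\bu$ occurs in summands of a single type $C$. In that case obtain $\tilde\theta(y)$ from $\theta(y)$ by marking all letters of $B_s$ with $C$. Since $R$ is covering, $c(\bp)\subseteq c(\bu)$. Thus $\tilde\bp=\tilde\theta(\bp)$ is defined, and
\[
 R\models\tilde\bp\preceq\tilde\theta(\bu).
\]
For a summand $\bw$ of type $C$, the word $\tilde\theta(\bw)$ is $\theta(\bw)$ with every letter of $B_s$ marked by $C$. In particular, it contains $z_s^C$. By the covering property, $c(\tilde\bp)$ is a union of contents of such words. Consequently:
\begin{equation}\label{eq:onetype}
 \text{if $z_s^C$ occurs in $\tilde\bp$ for only one type $C$, then $c(\theta(\bp))=C$.}
\end{equation}

Suppose that $R$ detects adjacency. Order the variables as in $\bq$, with the marked copies of $B_s$ placed one after another in the position of $B_s$. All summands of $\tilde\theta(\bu)$ are strictly increasing. Hence $\tilde\bp$ is strictly increasing, and its marked letters form a factor. Letters with different marks are adjacent in no summand, so only one mark $C$ occurs in $\tilde\bp$. By~\eqref{eq:onetype}, $\theta(\bp)$ is the increasing word with content $C$. This word belongs to $D$.

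Otherwise $R$ has a cut $(e,a,f)$. For $1\leq i\leq t$, assign $e$ to the letters of $B_1,\ldots,B_{i-1}$, assign $a$ to $z_i$, and assign $f$ to all other letters, ignoring marks. Every summand of $\tilde\theta(\bu)$ has value $a$. The word $\tilde\bp$ contains all letters of some summand, so it becomes a word that involves $a$. It must therefore have the form $e\cdots e\,a\,f\cdots f$. Letting $i$ vary shows that $\theta(\bp)$ has the form~\eqref{eq:shape}. Taking $i=s$ shows that $\tilde\bp$ contains only one marked copy of $z_s$. By~\eqref{eq:onetype}, $\theta(\bp)\in\widehat D$. This proves the claim.

We now show that $Q(L)\models\Sigma$. Take $\bp\preceq\bu$ in $\Sigma$, assign finite nonempty sets of words to its variables, and let $\bs,\bt$ be contexts that carry the value of $\bu$ into $L$. Since $\bp$ is linear, each word in its value has the form $\theta(\bp)$, where $\theta$ chooses one word from each set. Apply the claim to $y'\bp y''\preceq y'\bu y''$ with $\theta(y')=\bs$ and $\theta(y'')=\bt$, omitting $y'$ or $y''$ if the context is empty. This gives $\bs\theta(\bp)\bt\in L$, as required.

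Finally, $\bq\preceq\sum_{\bw\in D}\bw$ fails in $Q(L)$. By Lemmas~\ref{lem:upper} and~\ref{lem:sparse}(i), it holds in every ai-semiring of $\Var(A)$. Hence $Q(L)\notin\Var(A)$.
\end{proof}

\section{Selective semigroups}\label{sec:structure}
In this section $S$ is a finite semigroup, $E$ is its set of idempotents, and $e,f$ always denote idempotents.

\begin{lemma}\label{lem:monoid}
For a finite monoid $M$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $M$ is selective;
\item $xyz\in\{x,y,z\}$ for all $x,y,z\in M$;
\item $xy\in\{1,x,y\}$ for all $x,y\in M$.
\end{enumerate}
If these conditions fail, then $S_7\in\Var(\Pow(M))$.
\end{lemma}
\begin{proof}
Clearly (i) and (ii) are equivalent and imply (iii). Assume (iii). The product of any two units different from $1$ is $1$. So the group of units has order at most two, and it satisfies (ii). A product with a nonunit factor is a nonunit, and so $xy\in\{x,y\}$ if $x$ or $y$ is a nonunit. If $xyz$ has a nonunit factor, bracket it so that the inner product contains that factor. This gives (ii).

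If $xy\notin\{1,x,y\}$, then $x\ne1$. Apply Lemma~\ref{lem:finds7} in $\Pow(M)\times\Pow(M)$ to $\epsilon=(\{1\},\{1\})$ and $\alpha=(\{1,x,y\},\{x\})$.
\end{proof}

We split selectivity into five conditions. The first two are:
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.4em]
\item every monoid $eSe$ is selective;
\item every element $eaf$, with $a\in S$, lies in a subgroup.
\end{enumerate}
Assume (B). A regular element $a=axa$ equals $(ax)a(xa)$, so it lies in a subgroup. Thus every regular $\mathcal J$-class $J$ is a completely simple subsemigroup. In this situation
\[
 S_J=\{s\in S:J\subseteq S^1sS^1\}
\]
is a subsemigroup with minimal ideal $J$; see~\cite[Section~8.1]{a}. Let $I$ and $\Lambda$ be the sets of $\mathcal R$-classes and $\mathcal L$-classes of $J$. Write $R_m$ and $L_m$ for the classes of $m\in J$. The semigroup $S_J$ acts on $I$ by $sR_m=R_{sm}$, and dually on $\Lambda$. An element $m\in J$ acts on $I$ as the constant map with value $R_m$.

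The remaining conditions are imposed for every regular class $J$ and all $e,f,x,y\in S_J$:
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.4em,start=3]
\item $exi=exei$ for all $i\in I$, and $jxf=jfxf$ for all $j\in\Lambda$;
\item $exye=exe\cdot eye$ if $e\in J$;
\item $|eI|=1$ or $|\Lambda f|=1$.
\end{enumerate}
Each condition is invariant under reversing the multiplication. We note one consequence of (A) and (B):
\begin{equation}\label{eq:trivialgroups}
 \text{if $e\in S_J\setminus J$, then the subgroups of $J$ are trivial.}
\end{equation}
Indeed, $eJe$ contains a maximal subgroup of $J$ and consists of nonunits of $eSe$. These nonunits are idempotent by Lemma~\ref{lem:monoid}(iii).

\begin{lemma}\label{lem:structure}
If $S$ satisfies \textup{(A)--(E)}, then
\begin{equation}\label{eq:strongselective}
 ax_1x_2x_3b\in\{ax_1b,\ ax_2b,\ ax_3b\}\qquad(a,b\in S^1ES^1,\ x_1,x_2,x_3\in S).
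\end{equation}
In particular, $S$ is selective.
\end{lemma}
\begin{proof}
We may assume that $a=ea$ and $b=bf$. By (B), the $\mathcal J$-class $J$ of $s=ax_1x_2x_3b$ is regular. All the elements named so far belong to $S_J$. By (E) and symmetry, we may assume that $|\Lambda f|=1$.

Write $\bar x=exe$. By (A) and Lemma~\ref{lem:monoid}, there is $k$ with $\bar x_1\bar x_2\bar x_3=\bar x_k$. Put $s'=ax_kb$. We show that $s'=s$.

By (B), the class $J'$ of $s'$ is regular. The subsemigroup $S_{J'}$ contains $a,b,e$ and $x_k$. It therefore contains $\bar x_k$, and with it the divisors $x_1,x_2,x_3$ of $\bar x_k$. Thus $s\in S_{J'}$. Since also $s'\in S_J$, we have $J'=J$.

Induction using (C) gives $ey_1\cdots y_ni=\bar y_1\cdots\bar y_ni$ for all $y_1,\ldots,y_n\in S_J$ and $i\in I$. Hence
\[
 R_s=si=\bar a\,\bar x_1\bar x_2\bar x_3\,\bar b\,i=\bar a\,\bar x_k\,\bar b\,i=s'i=R_{s'}.
\]
Also $L_s=L_{s'}$, because both classes belong to $\Lambda f$. If the subgroups of $J$ are trivial, then $s=s'$.

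Otherwise $e\in J$ by~\eqref{eq:trivialgroups}. Then (D) says that $x\mapsto\bar x$ is a homomorphism on $S_J$, so $se=\bar s=\bar{s'}=s'e$. By Green's lemma, right multiplication by $e$ is injective on $L_s$. Again $s=s'$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Suppose that one of \textup{(A)--(E)} fails. Then $S$ is not selective. Moreover, $S_7\in\Var(\Pow(S))$, or $\Pow(S)$ has a cut, or $\Pow(S)$ detects adjacency.
\end{lemma}
\begin{proof}
Consider the first condition that fails. If it is (A), apply Lemma~\ref{lem:monoid}.

\smallskip
\noindent\emph{Failure of \textup{(B)}.} Let $a=eaf$ lie in no subgroup. Then $eaaaf=a^3\neq a=eaf$, so $S$ is not selective.

Suppose that $a\in S^1aeS^1$. Since $S$ is finite, this gives $a=aew$ for some $w\in S^1$. Now $ae\in eSe$, so (A) gives $a^3e=(ae)^3=ae$. Then $a^3=a^3ew=aew=a$, a contradiction. Dually, $a\notin S^1faS^1$.

A word in $e,a,f$ that involves $a$ and is not of the form $e^iaf^j$ has a factor $af^je$, $af^ja$ or $fe^ja$, with $j\geq0$. These factors have the values $ae$, $aea$ and $fa$. So the value of the word is not $a$, and $(\{e\},\{a\},\{f\})$ is a cut in $\Pow(S)$.

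\smallskip
\noindent\emph{Failure of \textup{(C)}.} By symmetry, assume that $exi\neq exi'$, where $i'=ei$. Then $ei=ei'$, and one of $exi,exi'$ differs from $ei$. Thus there are idempotents $m,g\in J$ with $\{R_m,R_g\}=\{i,i'\}$ and
\begin{equation}\label{eq:leftwitness}
 exR_m\notin\{eR_m,\ eR_g,\ exR_g\}.
\end{equation}
In particular $exmmg\notin\{exg,emg\}$, so $S$ is not selective.

Let $\Pow(S)\models\bp\preceq\bu$, where the summands of $\bu$ are strictly increasing. Write $\bp=y_1\cdots y_n$, and suppose that $y_jy_{j+1}$ is the first factor of length two that occurs in no summand. Then $y_1<\cdots<y_j$. Assign $\{e\}$ to $y_1,\ldots,y_{j-1}$, assign $\{x\}$ to $y_j$, and assign $\{g\}$ to all other variables. Then add $m$ to the set assigned to $y_{j+1}$.

The set $e\bp g$ meets the class $exR_m$. Now consider an element of $e\bw g$, where $\bw$ is a summand of $\bu$. After an initial string of factors $e$, its next factor is $g$, $m$, or the element $x$ chosen at $y_j$. In the last case the following factor is $g$, because a variable that follows $y_j$ in $\bw$ is larger than $y_j$ and differs from $y_{j+1}$. So the element lies in $eR_g$, $eR_m$ or $exR_g$. This contradicts~\eqref{eq:leftwitness}. Hence $\Pow(S)$ detects adjacency.

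\smallskip
\noindent\emph{Failure of \textup{(D)}.} The elements $exe$ and $eye$ lie in the group $eJe$. Replace $x$ by $(exe)^{-1}x$ and $y$ by $y(eye)^{-1}$. We then have
\[
 x=ex,\qquad y=ye,\qquad exe=eye=e,\qquad exye\neq e.
\]
The product $e(xye)e$ shows that $S$ is not selective.

Let $\Pow(S)\models\bp\preceq\bu$, where the summands of $\bu$ are linear, and suppose that a factor $zz'$ of $\bp$ occurs in no summand. Assign $\{e\}$ to every variable. Then add $x$ to the set assigned to $z$, and add $y$ to the set assigned to $z'$. The set $e\bp e$ contains $exye$. An element of $e\bu e$ is a product of factors $e$, at most one $x$, and at most one $y$, in which $x$ is not immediately followed by $y$. Such a product equals $e$, a contradiction. Hence $\Pow(S)$ detects adjacency.

\smallskip
\noindent\emph{Failure of \textup{(E)}.} Here $|eI|\geq2$, so $e\notin J$. By~\eqref{eq:trivialgroups}, we may identify $J$ with the rectangular band $I\times\Lambda$. Let $F$ be the subsemigroup generated by $e$ and $f$, so that $F^2=F$.

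Fix $i\in I$, and put $i_0=efi$ and $I_0=\{efi,fei\}$. By (C), $eI_0=\{efi\}$ and $fI_0=\{fei\}$. Hence $FI_0\subseteq I_0$ and $I_0\cap eI=\{i_0\}$. Choose $i_1\in eI\setminus I_0$. Dually, there are $\Lambda_0\subseteq\Lambda$ with $\Lambda_0F\subseteq\Lambda_0$, and elements $j_0\in\Lambda f\cap\Lambda_0$ and $j_1\in\Lambda f\setminus\Lambda_0$.

Put $m=(i_1,j_0)$ and $m'=(i_0,j_1)$. Then $emf=m$, $em'f=m'$ and $emm'm'f=(i_1,j_1)$, so $S$ is not selective. The set $U=F\{m,m'\}F$ contains $m$ and $m'$, and
\[
 FU=UF=U\subseteq(I_0\times\Lambda)\cup(I\times\Lambda_0).
\]
Thus $(i_1,j_1)\in U^n\setminus U$ for all $n\geq2$, and $e\in F\setminus U$. Lemma~\ref{lem:finds7}, with $\epsilon=F$ and $\alpha=U$, gives $S_7\in\Var(\Pow(S))$.
\end{proof}

Lemmas~\ref{lem:structure} and~\ref{lem:obstruction} show that selectivity, the conjunction of (A)--(E), and condition~\eqref{eq:strongselective} are equivalent.

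\begin{lemma}\label{lem:covering}
If $S$ is not selective, then $\Full{S}$ is covering. If $eaf\notin\{ef\}\cup K(S)$ for some $e,a,f$, then $\Pow(S)$ is covering.
\end{lemma}
\begin{proof}
If $eSe=\{e\}$ for every idempotent $e$, then $exf=ex(fef)=(exfe)f=ef$ for all $x$, and $S$ is selective. So for the first assertion we may choose $b\in eSe\setminus\{e\}$. Let $\bp\preceq\bu$ hold in $\Full{S}$, and let $y\in c(\bp)$. Assign $\{e,b\}$ to $y$, assign $\{e\}$ to the other variables of $\bp$, and assign $\varnothing$ to all remaining variables. The value of $\bp$ contains $b$. A summand whose value contains $b$ must involve $y$ and must use only variables of $\bp$.

For the second assertion we may assume that $eaf$ is not a power of $ef$. Indeed, if $eaf=(ef)^n$ with $n\geq2$, then $efe\notin\{e\}\cup K(S)$, and we can use the triple $(e,f,e)$ instead. Let $\bp\preceq\bu$ hold in $\Pow(S)$, and let $y\in c(\bp)$. Assign $\{e,a,f\}$ to $y$, assign $\{e,f\}$ to the other variables of $\bp$, and assign $K(S)$ to all remaining variables. Then $eaf\in e\bp f$, so $eaf\in e\bw f$ for some summand $\bw$. Since $eaf\notin K(S)$, we have $c(\bw)\subseteq c(\bp)$. Since $eaf$ is not a power of $ef$, we have $y\in c(\bw)$.
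\end{proof}

\section{A finitely generated upper endpoint}\label{sec:envelope}
\begin{proposition}\label{prop:envelope}
For every $N\geq1$, the variety $\calW_N$ is generated by a finite ai-semiring.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:rzw}, the variety of ai-semirings defined by $x^3\approx x$ has a finite generator $B$. Let $\bq\preceq\bu$ fail in $\calW_N$, and let $Y$ be its set of variables. We show that it fails in a member of $\calW_N$ whose order is bounded in terms of $N$ and $|B|$. The direct product of all such members, up to isomorphism, then generates $\calW_N$.

Suppose first that $\bq$ has length at most $2N$, and put $L=Y^+\setminus\{\bq\}$. The word $\bq$ is not a summand of $\bu$, so the inequality fails in $Q(L)$. All words longer than $2N$ lie in $L$, so $Q(L)$ satisfies~\eqref{eq:envelope}. The class of a set in $Q(L)$ is determined by the factors of $\bq$ that it contains. This bounds $|Q(L)|$.

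Now let $\bq=\bs\bm\bt$, where $\bs$ and $\bt$ have length $N$ and $\bm$ is nonempty. Let $\bu_0$ be the sum of the nonempty words $\bv$ for which $\bs\bv\bt$ is a summand of $\bu$. Assume for the moment that such words exist.

We claim that $\bm\preceq\bu_0$ fails in $B$. Let $R\in\calW_N$, and let $a,b$ be products of $N$ elements of $R$. Relate $x,y\in R$ if $acxdb=acydb$ for all $c,d\in R^1$. This is a congruence, and the quotient satisfies $x^3\approx x$. If $\bm\preceq\bu_0$ held in $B$, it would hold in all these quotients. Then $\calW_N$ would satisfy $\bs\bm\bt\preceq\bs\bu_0\bt$ and hence $\bq\preceq\bu$, contrary to assumption.

Choose an assignment $\beta$ into $B$ with $\beta(\bm)\not\leq\beta(\bu_0)$, and put
\[
 L=Y^+\setminus\{\bs\bv\bt:\bv\in Y^+,\ \beta(\bv)\not\leq\beta(\bu_0)\}.
\]
If $\bu_0$ has no summands, put $L=Y^+\setminus\bs Y^+\bt$ and take any $\beta$. In both cases $L$ contains the summands of $\bu$ and does not contain $\bq$. So the inequality fails in $Q(L)$.

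To verify~\eqref{eq:envelope} in $Q(L)$, let $U\subseteq Y^+$ be finite and nonempty, and let $\bs',\bt'$ be words of length at least $N$. We need
\[
 \bs'U^3\bt'\subseteq L\iff\bs'U\bt'\subseteq L .
\]
Both inclusions hold unless $\bs'=\bs\bs''$ and $\bt'=\bt''\bt$. In that case both fail if $\bu_0$ has no summands. Otherwise both say that $\beta(\bs''U\bt'')\leq\beta(\bu_0)$, because $\beta(U)^3=\beta(U)$.

It remains to bound $|Q(L)|$. Label a letter $y$ by $\beta(y)$, together with its name if $y\in c(\bs\bt)$. There are at most $(2N+1)|B|$ labels. The class in $Q(L)$ of a word of length at most $2N$ is determined by its sequence of labels. The class of a longer word is determined by the labels of its first $N$ and last $N$ letters and by the $\beta$-value of the remaining factor. So the number of classes of words is bounded. Every element of $Q(L)$ is a sum of such classes, which completes the proof.
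\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:interval}]
In case (a), Lemma~\ref{lem:monoid} gives $S_7\in\Var(\Pow(S))$. Whenever $S_7\in\Var(\Pow(S))$, both power semirings have the interval property by Corollary~\ref{cor:s7}.

Assume that $S_7\notin\Var(\Pow(S))$. By Lemma~\ref{lem:structure}, one of (A)--(E) fails. By Lemma~\ref{lem:obstruction}, $\Pow(S)$ has a cut or detects adjacency, and hence so does $\Full{S}$. By Lemma~\ref{lem:covering}, $\Full{S}$ is covering, and in case (b) so is $\Pow(S)$. Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse} and Corollary~\ref{cor:strong}]
The first assertion of the theorem is Proposition~\ref{prop:envelope}. Put $N=|S|$. Every product of $N$ elements of $S$ lies in $S^1ES^1$. Indeed, if its $N$ initial subproducts are distinct, one of them is idempotent. If two of them coincide, they are fixed by right multiplication by some element, and hence by an idempotent.

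A selective semigroup satisfies~\eqref{eq:strongselective}. It follows that $aU^3b=aUb$ for all $U\subseteq S$ and all $a,b\in S^1ES^1$. Thus $\Full{S}$ satisfies~\eqref{eq:envelope}. Since $\calW_N$ is finitely based and has a finite generator, $\Full{S}$ is not strongly nonfinitely based. The other direction of the corollary is Theorem~\ref{thm:interval} with $\calV=\Var(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
Necessity follows from Theorem~\ref{thm:interval}, with case (a) for monoids. If $S$ is a selective monoid, then both power semirings satisfy $x^3\approx x$ by Lemma~\ref{lem:monoid}(ii), and Theorem~\ref{thm:rzw} applies.

Let $S$ be a selective inverse semigroup. By (A) and (B), it is a union of groups of order at most two, and so it is a commutative Clifford semigroup. If its idempotents form a chain, it is a monoid. Otherwise choose incomparable idempotents $e,f$, and let $d\in\{1,2\}$ be the largest order of a subgroup. Applying~\eqref{eq:selective} with both idempotents equal to the square of the value of $z$, we see that $\Full{S}$ satisfies
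\begin{equation}\label{eq:basis}
 xy\approx yx,\qquad x\preceq x^{d+1},\qquad zx^{d+1}\approx zx,\qquad zxy\preceq z+zx+zy .
\end{equation}
We derive every inequality $\bp\preceq\bu$ of $\Full{S}$ from~\eqref{eq:basis}. By Lemma~\ref{lem:linear} we may assume that $\bp$ is linear. Assigning $\varnothing$ outside $c(\bp)$, we may also assume that $c(\bu)\subseteq c(\bp)$. If $\bp=x$, then $\bu$ has a summand $x^n$ with $n\equiv1\pmod d$, and $x\preceq x^n$ follows from~\eqref{eq:basis}.

Let $\bp$ have at least two variables. Modulo~\eqref{eq:basis}, a word with content $c(\bp)$ is determined by its exponents modulo $d$. Join two variables if they occur in a common summand of $\bu$. The resulting graph on $c(\bp)$ is connected. Otherwise, assigning $\{e\}$ to one component and $\{f\}$ to the rest would give $ef\in\{e,f\}$.

Suppose that a word $\bv$ shares a variable $z$ with a word $\bw=z\bw_1$, where $\bw_1$ is nonempty. Then~\eqref{eq:basis} implies $\bv\bw^d\preceq\bv+\bw$. If $\bv=z\bv_1$ with $\bv_1$ nonempty, this is because
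\[
 \bv\bw^d\approx z\bv_1\bw_1^d\preceq z(\bv_1+\bw_1)^{d+1}\approx\bv+\bw .
\]
If $\bv=z$, it is because $\bv\bw^d\approx z\bw_1^d\preceq z+z\bw_1$. By connectedness, repeated use of this rule yields $\bv\bp^d\preceq\bu$ for every summand $\bv$ of $\bu$. If $d=1$, then $\bv\bp\approx\bp$, and we are done.

Let $d=2$. Under each assignment into a subgroup of order two, some summand has the same value as $\bp$. Thus no linear form over $\mathbb F_2$ takes the value $1$ on all differences between the exponent vectors of the summands and that of $\bp$. By linear algebra, there are summands $\bv_1,\ldots,\bv_h$, with $h$ odd, whose exponent vectors add up to that of $\bp$ modulo $2$. Therefore
\[
 \bp\approx\bp^2\bv_1\cdots\bv_h\preceq\bp^2(\bv_1+\cdots+\bv_h)^h\approx\bp^2(\bv_1+\cdots+\bv_h)\preceq\bu .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Varieties that omit \texorpdfstring{$S_7$}{S7}}
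Let $S=\{e,a,f,\infty\}$, where $e^2=e$, $f^2=f$, $ea=af=a$, and all other products equal $\infty$. Since $eaaaf=\infty\neq eaf$, this semigroup is not selective. It falls under case (b) of Theorem~\ref{thm:interval}, so $\Pow(S)$ and $\Full{S}$ are strongly nonfinitely based. On the other hand, $\Full{S}$ satisfies
\[
 x^2\approx x^3,\qquad xyxyx\preceq xyx .
\]
Indeed, a product different from $\infty$ has the form $e^i$, $f^j$ or $e^iaf^j$. It can be shortened to any positive length by erasing factors at its ends. Moreover, for nonempty $U,U'\subseteq S$, the set $UU'U$ contains $\infty$ unless $U=U'=\{e\}$ or $U=U'=\{f\}$, and $U^2$ contains $\infty$ unless $U$ is $\{e\}$ or $\{f\}$. Both identities follow from these observations.

The first identity shows that all multiplicative subgroups of $\Full{S}$ are trivial. The second fails in $S_7$ at $x=1$, $y=a$, and it shows that the Zimin word $xyx$ is not minimal. Thus none of the conditions of~\cite{jrz,ryz,wyw,ys} applies.

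The same phenomenon occurs in a semiring with five elements. Make $S$ an ai-semiring by letting the sum of distinct elements be $\infty$, and adjoin an element $0$ that is an additive identity and a multiplicative zero. The result is a quotient of $\Full{S}$, so its variety omits $S_7$. It has the cut $(e,a,f)$. It is covering, as one sees by assigning $\infty$ to one variable of $\bp$, assigning $e$ to the other variables of $\bp$, and assigning $0$ elsewhere. By Theorem~\ref{thm:criterion}, it is strongly nonfinitely based.

\subsection{Completely simple semigroups}
A finite completely simple semigroup always satisfies (B), (C) and (E). Condition (D) says that $x\mapsto exe$ is a homomorphism. This makes the semigroup a direct product of a rectangular band and a group. Hence its full power semiring is strongly nonfinitely based unless it is the direct product of a rectangular band and a group of order at most two.

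\subsection{Selective semigroups without a finite basis}
Every finite nilpotent semigroup is selective, so its full power semiring is never strongly nonfinitely based. It may nevertheless be nonfinitely based. By~\cite{nil}, this happens for the semigroup $\{a,b,c,0\}$ whose only nonzero products are $ab=ba=c$. Thus Corollary~\ref{cor:classification} does not extend to all finite semigroups.

\end{document}
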